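\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dist}[1]{k\text{-}\mathrm{OV}_{#1}^\alpha(n)}
\newcommand{\Model}{\Dist{0}}
\newcommand{\Planted}{\Dist{1}}
\newcommand{\Plant}{\mathsf{Plant}}
\newcommand{\Resample}{\mathsf{Resample}}
\newcommand{\Pk}{\mathcal{P}_k}
\newcommand{\inst}{\mathbf{U}}
\newcommand{\loc}{\mathbf{s}}
\newcommand{\Ds}{\mathcal{D}_{\loc}}
\newcommand{\Ad}{\mathcal{A}^{\mathrm{decide}}}
\newcommand{\As}{\mathcal{A}^{\mathrm{search}}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\dist}{\operatorname{dist}}

\title{Finding Planted Orthogonal Vectors by Decoding}
\author{Claude}
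\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the planted $k$-Orthogonal Vectors ($k$-OV) problem, one orthogonal $k$-tuple is hidden among $k$ collections of $n$ random binary vectors. K\"uhnemann, Polak, and Rosen proved that an algorithm which detects such a tuple with error probability $\delta$ can be used to find it with error probability $13k\delta+n^{-k}$, by making $O(\log(n/\delta))$ calls.

We give a short proof of their theorem. We assign a random binary label to each position and arrange the calls so that the correct answers spell out the label of a planted vector. Markov's inequality says that few answers are wrong, and random labels are far apart, so it suffices to pick the nearest label. The resulting bounds are slightly better: error probability $8k\delta+n^{-k}$, with $O(\log n)$ calls.
\end{abstract}

\section{Introduction}

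Fine-grained cryptography~\cite{BRSV17,LaVigneLW19} looks for problems that are solvable in polynomial time, yet on random instances require a polynomial of high degree. Such problems usually come in two variants, \emph{detecting} a planted solution and \emph{finding} it. A search-to-decision reduction shows that hardness of finding implies hardness of detecting. To be useful in this setting it has to nearly preserve both the running time and the probability of error.

\subsection{The planted k-Orthogonal Vectors problem}

Fix a constant $k\geq 2$. An instance of $k$-OV is a tuple $\inst=(U_1,\ldots,U_k)$, where each collection $U_\ell$ consists of vectors $U_{\ell,1},\ldots,U_{\ell,n}\in\{0,1\}^d$. A \emph{solution} is a tuple of positions $\loc=(s_1,\ldots,s_k)\in[n]^k$ such that $U_{1,s_1},\ldots,U_{k,s_k}$ are \emph{orthogonal}, that is, there is no coordinate in which all of them have a one.

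K\"uhnemann, Polak, and Rosen~\cite{KPR25} showed how to plant a solution in a random instance so that any $k-1$ of the planted vectors are still perfectly random, and conjectured that detecting it takes $n^{k-o(1)}$ time. They gave two search-to-decision reductions. Suppose that the dimension is polylogarithmic and that the decision algorithm runs in time $T(n)$ and errs with probability at most $\delta=\delta(n)$.

\paragraph{Binary search.}
The first reduction~\cite[Theorem~11]{KPR25} is easy to analyze, but its failure bound is $k\lceil\log n\rceil\cdot\delta$, which says nothing when $\delta$ is a constant.\footnote{Statement numbers refer to the arXiv version of~\cite{KPR25}. We write $\log$ for the binary logarithm.}

\paragraph{Counters.}
The second and main reduction~\cite[Theorem~12]{KPR25} has
\begin{equation}\label{eq:kpr}
  \text{failure probability } \leq 13k\delta+\frac{1}{n^k}
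  \quad\text{and}\quad
  \text{expected time } O\Big(\big(T(n)+n\polylog(n)\big)\log\frac{n}{\delta}\Big).
\end{equation}
It adapts a reduction for planted $k$-SUM by Agrawal, Saha, Schwartzbach, Vanukuri, and Vasudevan~\cite{AgrawalSSVV24}, and its analysis is considerably longer. We are not aware of any other proof of~\eqref{eq:kpr}.

\subsection{Our results}

\paragraph{Search-to-decision reduction.}
In Theorem~\ref{thm:main} we prove~\eqref{eq:kpr} with $8$ in place of $13$ and $\log n$ in place of $\log\frac n\delta$. The reduction is non-adaptive and does not need to know $\delta$. Apart from the standard tail bound for fair coin flips, the proof is self-contained. A different choice of labels removes the term $1/n^k$, and so recovers the binary search theorem as well (Remark~\ref{rem:linear}).

\paragraph{The $(k-1)$-wise independence.}
The only property of the planting that we need is the independence mentioned above. We reprove it in a few lines. For completeness we add an equally short proof that no other planting has this property~\cite[Theorem~7]{KPR25}.

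\subsection{Technical overview}

\paragraph{Asking about the solution.}
We start from the same observation as~\cite{KPR25,AgrawalSSVV24}. If we replace some vectors of $U_\ell$ with fresh random ones, the instance stays planted when the planted vector is kept, and becomes fully random otherwise. So the decision algorithm answers, unreliably, questions of the form ``does $s_\ell$ belong to this set?'' Its mistakes can be strongly correlated, since all the questions are derived from one input.

\paragraph{Coping with wrong answers.}
The proof via counters handles this correlation by conditioning on the input. It defines \emph{good} instances, which have a unique solution and a small conditional error probability, and shows by Markov's inequality that most instances are good. On a good instance the calls are independent. The proof then bounds the expected counters of planted and of non-planted vectors, separates the two by a gap of order $1/k$ per call, and shows that each counter concentrates.

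We let the correlation be arbitrary. Whatever it is, Markov's inequality shows that with probability at least $1-8\delta$ fewer than one eighth of the answers are wrong. An error-correcting code tolerates that many mistakes \emph{wherever they occur}. Hence we never condition on the input, and we need neither good instances, nor uniqueness of the solution, nor estimates of counters. The only concentration bound is applied to the reduction's own coins.

\paragraph{Origin of the ideas.}
Using a code to search with non-adaptive questions and a bounded number of lies is classical in the R\'enyi--Ulam game; see Pelc's survey~\cite{Pelc02}. So is the fact that random codes have large distance. Reading an algorithm's answers as a corrupted codeword is familiar from the Goldreich--Levin theorem~\cite{GoldreichL89}, which Impagliazzo and Naor~\cite{ImpagliazzoN96} used to reduce search to decision for Subset Sum. Bj\"orklund, Kaski, and Kowalik~\cite{BjorklundKK14} extract witnesses by group testing, from an oracle whose errors are independent and one-sided. Our contribution is the observation that, for a planted problem, a short code and Markov's inequality can replace the whole analysis of counters.

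\subsection{Open problems}

Our bound is void for $\delta\geq\frac{1}{8k}$, as is~\eqref{eq:kpr}. Is there a similarly short argument that covers every constant $\delta<\frac12$? We also leave untouched the question of hardness self-amplification raised in~\cite{KPR25}.

\section{The model and planted distributions}

All definitions in this section are from~\cite{KPR25}. Let $d=\alpha(n)\log n$, where $\alpha(n)=\omega(1)$, and let $p=(1-2^{-2k/\alpha(n)})^{1/k}$. We take $n$ large enough that $p\leq 1/2$. A bit is \emph{$p$-biased} if it is one with probability $p$, and a vector is $p$-biased if its entries are independent $p$-biased bits. In the \emph{model distribution} $\Model$, the $kn$ vectors are independent and $p$-biased.

For $x\in\{0,1\}^k$, let $z(x)$ be the number of zeros in $x$. A solution is planted as follows.

\paragraph{$\Plant(\inst,\loc)$:}
\begin{enumerate}
  \item Independently for each coordinate $j\in[d]$:
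  \begin{enumerate}
    \item Set $x:=(U_{1,s_1}[j],\ldots,U_{k,s_k}[j])$.
    \item If $z(x)$ is even, then with probability $\big(\frac{p}{1-p}\big)^{z(x)}$ flip the bit $U_{k,s_k}[j]$.
  \end{enumerate}
  \item Output $\inst$.
\end{enumerate}

For a fixed $\loc\in[n]^k$, we write $\Ds$ for the distribution of $\Plant(\inst,\loc)$ with $\inst\sim\Model$. The \emph{planted distribution} $\Planted$ is obtained by choosing $\loc$ uniformly and then sampling from $\Ds$. The vectors $U_{1,s_1},\ldots,U_{k,s_k}$ are called \emph{planted}.

\section{The \texorpdfstring{$(k-1)$}{(k-1)}-wise independence of planted vectors}

Under $\Ds$, the $d$ coordinates of the planted $k$-tuple are i.i.d. Let $\Pk$ be their common distribution on $\{0,1\}^k$. Before planting, that distribution is $\mu(x)=p^{k-z(x)}(1-p)^{z(x)}$.

\begin{lemma}[\cite{KPR25}]\label{lem:independence}
Under $\Ds$ the planted vectors are orthogonal, and any $k-1$ of them are independent and $p$-biased.
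\end{lemma}

\begin{proof}
Flipping the last bit matches the strings with even $z$ to the strings with odd $z$. From each even string $x$ to its partner, $\Plant$ moves probability mass $\mu(x)\big(\frac{p}{1-p}\big)^{z(x)}=p^k$. Therefore
\[
  \Pk(x)=\mu(x)-(-1)^{z(x)}p^k .
\]
In particular $\Pk(1^k)=0$, which is orthogonality. When we sum over the two values of any one bit, the terms $\pm p^k$ cancel, so the other $k-1$ bits have the same distribution as under $\mu$.
\end{proof}

For $R\subseteq[n]$, let $\Resample(\inst,\ell,R)$ output a copy of $\inst$ in which the vectors $U_{\ell,i}$, $i\in R$, are replaced with fresh independent $p$-biased vectors.

\begin{lemma}\label{lem:resample}
Fix $\loc$, $\ell$, and $R$, and let $\inst\sim\Ds$. Then $\Resample(\inst,\ell,R)$ has distribution $\Ds$ if $s_\ell\notin R$, and distribution $\Model$ if $s_\ell\in R$.
\end{lemma}

\begin{proof}
The non-planted vectors are $p$-biased and independent of each other and of the planted tuple, so replacing any of them preserves the distribution. If $U_{\ell,s_\ell}$ is replaced too, then by Lemma~\ref{lem:independence} all $kn$ vectors are independent and $p$-biased.
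\end{proof}

\subsection{Uniqueness}

The following theorem is not used in the reduction.

\begin{theorem}[\cite{KPR25}]
The only distribution $Q$ on $\{0,1\}^k$ with $Q(1^k)=0$ under which every $k-1$ bits are independent and $p$-biased is $\Pk$.
\end{theorem}

\begin{proof}
If $x$ and $y$ differ in one bit, then $Q(x)+Q(y)=\mu(x)+\mu(y)=\Pk(x)+\Pk(y)$. So $Q-\Pk$ is negated along every edge of the hypercube. It is zero at $1^k$, and hence everywhere.
\end{proof}

\section{Search-to-decision reduction via random labels}

\begin{definition}[\cite{KPR25}]
An algorithm $\mathcal A$ solves \emph{planted decision $k$-OV} with success probability $1-\delta(n)$ if $\Pr_{\inst\sim\Dist{\beta}}[\mathcal A(\inst)\neq\beta]\leq\delta(n)$ for both $\beta\in\{0,1\}$. It solves \emph{planted search $k$-OV} with success probability $1-\delta(n)$ if, given $\inst\sim\Planted$, it outputs a solution of $\inst$ with at least that probability. The conditions are required for all large enough $n$, and the probabilities include the coins of $\mathcal A$.
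\end{definition}

As in~\cite{KPR25}, we charge $\polylog(n)$ expected time for sampling a $p$-biased bit.

\begin{theorem}[Search-to-decision reduction]\label{thm:main}
Let $\alpha(n)=\polylog(n)$. Suppose that $\Ad$ solves planted decision $k$-OV with success probability $1-\delta(n)$ in time $T(n)$. Then the algorithm $\As$ below solves planted search $k$-OV with success probability at least $1-8k\cdot\delta(n)-\frac{1}{n^k}$ in expected time $O\big((T(n)+n\polylog(n))\log n\big)$.
\end{theorem}

Let $m:=\lceil 8\ln(kn^{k+1})\rceil$, and let $\dist$ denote the Hamming distance on $\{0,1\}^m$.

\paragraph{Algorithm $\As(\inst)$:}
\begin{enumerate}
  \item Draw independent uniform \emph{labels} $c_1,\ldots,c_n\in\{0,1\}^m$.
  \item For each $\ell\in[k]$:
  \begin{enumerate}
    \item For each $t\in[m]$, set $b[t]:=\Ad\big(\Resample(\inst,\ell,\{i : c_i[t]=0\})\big)$.
    \item Let $\hat s_\ell$ be an index $i\in[n]$ that minimizes $\dist(b,c_i)$.
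  \end{enumerate}
  \item Output $(\hat s_1,\ldots,\hat s_k)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\loc$ be uniform and $\inst\sim\Ds$. Fix $\ell\in[k]$, let $b$ be the string of answers obtained for $\ell$, and let $c:=c_{s_\ell}$ be the label of the planted position.

\paragraph{The answers are close to $c$.}
Given $\loc$ and the labels, Lemma~\ref{lem:resample} says that the $t$-th query has distribution $\Ds$ if $c[t]=1$, and $\Model$ if $c[t]=0$. The bit $c[t]$ is fair for every value of $\loc$, so conditioning on it leaves $\loc$ uniform. Thus, given only that $c[t]=\beta$, the query has distribution $\Dist{\beta}$, and so $\Pr[b[t]\neq c[t]]\leq\delta(n)$. Summing over $t$, the expectation of $\dist(b,c)$ is at most $m\delta(n)$. By Markov's inequality,
\begin{equation}\label{eq:close}
  \Pr\big[\dist(b,c)\geq m/8\big]\leq 8\delta(n).
\end{equation}

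\paragraph{The other labels are far from $c$.}
Given $\loc$, for each $i\neq s_\ell$ the distance $\dist(c_i,c)$ is a sum of $m$ independent fair bits. By Hoeffding's inequality~\cite{Hoeffding63}, such a sum is at most $(\frac12-\gamma)m$ with probability at most $e^{-2\gamma^2m}$, for any $\gamma>0$. Taking $\gamma=\frac14$ and a union bound,
\begin{equation}\label{eq:far}
  \Pr\big[\dist(c_i,c)\leq m/4\text{ for some }i\neq s_\ell\big]\leq n e^{-m/8}\leq\frac{1}{kn^k}.
\end{equation}

\paragraph{Decoding.}
If neither of the events in~\eqref{eq:close} and~\eqref{eq:far} occurs, then for every $i\neq s_\ell$ the triangle inequality gives $\dist(b,c_i)>m/4-m/8>\dist(b,c)$, so $\hat s_\ell=s_\ell$. By a union bound over $\ell\in[k]$, the output is the planted solution except with probability at most $8k\cdot\delta(n)+1/n^k$.

There are $km=O(\log n)$ calls to $\Ad$. Preparing a query takes $n\polylog(n)$ expected time, and drawing and scanning the labels takes $O(nm)$ time in total. This gives the stated running time.
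\end{proof}

Since $8\leq13$ and $\log n\leq\log\frac{n}{\delta(n)}$, Theorem~\ref{thm:main} implies~\eqref{eq:kpr}.

\begin{remark}\label{rem:linear}
The term $1/n^k$ can be removed by taking the labels from a random linear code, as in the usual proof of the Gilbert--Varshamov bound. Let $r=\lceil\log n\rceil$. Draw uniform matrices $G\in\mathbb F_2^{m\times r}$ until $Gx$ has weight greater than $m/4$ for all nonzero $x\in\mathbb F_2^r$. An attempt takes $n\polylog(n)$ time and fails with probability at most $2ne^{-m/8}\leq\frac12$. Then set $c_i:=Gx_i+w$, where $x_i$ is the binary expansion of $i-1$ and $w\in\mathbb F_2^m$ is uniform. Each label is still uniform, and the labels are independent of $(\inst,\loc)$, which is all that~\eqref{eq:close} needs. The event in~\eqref{eq:far} is now impossible. The failure probability is therefore at most $8k\cdot\delta(n)$, with the same expected running time. For $n\geq 2^8$ this also implies the bound of~\cite[Theorem~11]{KPR25}.
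\end{remark}

\begin{thebibliography}{9}

\bibitem{AgrawalSSVV24}
Shweta Agrawal, Sagnik Saha, Nikolaj~I. Schwartzbach, Akhil Vanukuri, and Prashant~Nalini Vasudevan.
\newblock $k$-SUM in the sparse regime: Complexity and applications.
\newblock In {\em CRYPTO 2024}, volume 14921 of {\em LNCS}, pages 315--351. Springer, 2024.
\newblock Full version: arXiv:2304.01787.

\bibitem{BRSV17}
Marshall Ball, Alon Rosen, Manuel Sabin, and Prashant~Nalini Vasudevan.
\newblock Average-case fine-grained hardness.
\newblock In {\em STOC 2017}, pages 483--496. ACM, 2017.

\bibitem{BjorklundKK14}
Andreas Bj\"orklund, Petteri Kaski, and {\L}ukasz Kowalik.
\newblock Fast witness extraction using a decision oracle.
\newblock In {\em ESA 2014}, volume 8737 of {\em LNCS}, pages 149--160. Springer, 2014.
\newblock Full version: arXiv:1508.03572.

\bibitem{GoldreichL89}
Oded Goldreich and Leonid~A. Levin.
\newblock A hard-core predicate for all one-way functions.
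\newblock In {\em STOC 1989}, pages 25--32. ACM, 1989.

\bibitem{Hoeffding63}
Wassily Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em J. Amer. Statist. Assoc.}, 58(301):13--30, 1963.

\bibitem{ImpagliazzoN96}
Russell Impagliazzo and Moni Naor.
\newblock Efficient cryptographic schemes provably as secure as subset sum.
\newblock {\em J. Cryptology}, 9(4):199--216, 1996.

\bibitem{KPR25}
David K\"uhnemann, Adam Polak, and Alon Rosen.
\newblock The planted orthogonal vectors problem.
\newblock In {\em ESA 2025}, volume 351 of {\em LIPIcs}, pages 95:1--95:17, 2025.
\newblock arXiv:2505.00206.

\bibitem{LaVigneLW19}
Rio LaVigne, Andrea Lincoln, and Virginia {Vassilevska Williams}.
\newblock Public-key cryptography in the fine-grained setting.
\newblock In {\em CRYPTO 2019}, volume 11694 of {\em LNCS}, pages 605--635. Springer, 2019.

\bibitem{Pelc02}
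Andrzej Pelc.
\newblock Searching games with errors---fifty years of coping with liars.
\newblock {\em Theor. Comput. Sci.}, 270(1--2):71--109, 2002.

\end{thebibliography}

\end{document}
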